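\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\e}{\mathbf{e}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Fault-tolerant universal optical logic gates from energy sharing collisions of noisy Manakov solitons at two wavelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that energy sharing collisions of Manakov solitons can compute reliably when every control soliton is unreliable. Any Boolean map is realized by one collision of two pulse trains at two prescribed wavelengths, without time gating and with controls that do not depend on the data. The polarizations and amplitudes of the controls may fluctuate independently, with an arbitrarily small degree of polarization $\kappa$, and their source need not be calibrated. The outputs are pulses of the same kind as the inputs, with restored logic levels. For a given map, failure probability $\epsilon$ is reached with $O(\kappa^{-2}\ln(1/\epsilon))$ control solitons. This order is optimal, and level restoration is impossible at $\kappa=0$.
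\end{abstract}

\maketitle

\section{Introduction}

Optical solitons are attractive carriers of logic because they keep their shape and yet can act on one another. In a fibre governed by the Manakov system \cite{man}, two bright solitons share energy between their polarization components when they collide \cite{rlh}. Jakubowski, Steiglitz and Squier described this as a linear fractional transformation of a polarization state and proposed to compute with it \cite{jss}. Steiglitz proved that spatial solitons are universal if the beams are time gated \cite{steiglitz}, and Rand, Steiglitz and Prucnal restored noisy data signals with collision cycles \cite{rand}. Recently, all Boolean functions of three variables were obtained from the soliton content of stepwise inputs to the scalar equation \cite{falsi}.

The work closest to ours is that of Vijayajayanthi \emph{et al.} \cite{nor,pol}. They obtained the two-input gates from a four-soliton collision and discussed Miller's criteria for practical optical logic (POL) \cite{miller}. In their scheme the parameter that fixes the outgoing state of the fourth soliton is set equal to a function of the two input states. The launch state of that soliton must therefore be computed from the data. Input and output also have different wavelengths. Moreover, the collision schemes above assign exact states to the auxiliary, or control, solitons. To our knowledge, no theorem allows errors of fixed size in the controls, although the absence of critical biasing is one of the POL criteria.

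In the present work we remove these restrictions. We construct every Boolean map with controls that are independent of the data and may be almost completely depolarized. We also determine how the number of controls must grow with the noise and the required reliability. The result is a soliton counterpart of von Neumann's reliable computation with unreliable components \cite{neumann}.

We consider the Manakov system for $q=(q_1,q_2)^T$,
\begin{equation}
iq_z+q_{tt}+2(|q_1|^2+|q_2|^2)q=0,
\label{manakov}
\end{equation}
where $z$ is the distance and $t$ the retarded time. A bright soliton with wave number $k=a+iv$ is
\begin{equation}
q=a\,p\,\operatorname{sech}[a(t-t_0-2vz)]\,e^{i[vt+(a^2-v^2)z]}.
\end{equation}
It has amplitude $a>0$, energy $2a$, frequency $v$ and unit Jones vector $p\in\mathbb C^2$. Its Stokes vector $s$ is defined by $s\cdot\sigma=2pp^\dagger-I$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The state $\rho=p_1/p_2$ of Ref.~\cite{pol} has $|\rho|>1$ exactly when $s_3>0$. We put
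\[
y=as,\qquad \hat y=y\cdot\sigma,\qquad \y=i\hat y,\qquad \e_1=i\sigma_1,\quad \e_2=i\sigma_2,\quad \e_3=i\sigma_3,
\]
and use bold letters in the same way for other vectors in $\mathbb R^3$.

\section{Schematic of the two-train collision process}

Manakov collisions factorize into pair collisions, which are refactorizations of matrix polynomials \cite{tsuchida,apt,cz}. We recall this known theory in the form that we need. To a soliton we attach
\[
\ell(\mu)=(\mu-v)I+\y,\qquad \det\ell=(\mu-v)^2+a^2.
\]
The kernel of $\ell(v-ia)$ and the range of $\ell(v+ia)$ are both spanned by $p$. We call a matrix function \emph{real} if $X(\bar\mu)=\sigma_2\overline{X(\mu)}\sigma_2$. Products of factors $\ell$ are real.

\begin{lemma}\label{null}
Let $\mu_r=v_r-ia_r$, $1\le r\le L$, be distinct, and let $\alpha_r\in\mathbb C^2$ be nonzero. Define solitons recursively by
\begin{equation}
p_r\propto\ell_{r-1}(\mu_r)\cdots\ell_1(\mu_r)\alpha_r,
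\label{rec}
\end{equation}
and put $\Theta=\ell_L\cdots\ell_1$. Then $\Theta(\mu_r)\alpha_r=0$. If $X$ is real, holomorphic near $\mu_r$ and $\bar\mu_r$, and $X(\mu_r)\alpha_r=0$, then $X\Theta^{-1}$ is holomorphic at both points. The polynomial $\Theta$ does not depend on the ordering of the pairs $(\mu_r,\alpha_r)$.
\end{lemma}
\begin{pf}
Only $\ell_r$ is singular at $\mu_r$, so $\alpha_r$ spans the kernel of $\Theta(\mu_r)$. The columns of the adjugate of $\Theta(\mu_r)$ lie in this kernel, and $\det\Theta$ has a simple zero there. Hence $X\Theta^{-1}$ has no pole at $\mu_r$, nor at $\bar\mu_r$ by reality. If $\tilde\Theta$ comes from another ordering, then $\tilde\Theta\Theta^{-1}$ is entire and tends to $I$, so it equals $I$.
\end{pf}

When soliton 1 starts at smaller $t$ and crosses soliton 2, amplitudes and frequencies are kept and the new states satisfy
\begin{equation}
\ell_2\ell_1=\ell_1'\ell_2'.
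\label{exchange}
\end{equation}
Comparing kernels and ranges gives $p_j'\propto[i(v_2-v_1)I+\hat y_1+\hat y_2]p_j$. The law is continuous, and it commutes with a common rotation of all Stokes vectors. It describes exact solutions in the following sense.

\begin{proposition}\label{exact}
Take solitons with distinct wave numbers, arbitrary incoming states and nominal centres $t_j+2v_jz$. There is an exact multisoliton solution of \eqref{manakov} with this property. At each $z$ where the centres are at least $d$ apart, it differs uniformly by $O(e^{-cd})$, $c>0$, from a sum of one-soliton pulses whose states follow from the incoming ones by applying \eqref{exchange} at each earlier crossing.
\end{proposition}
\begin{pf}
We use the standard dressing formula (see Ref.~\cite{cz}). Put
\[
\Phi_j=\begin{pmatrix}\alpha_je^{k_jt+ik_j^2z-a_jt_j}\\1\end{pmatrix},\qquad
D_j(\lambda)=I-\frac{2a_j}{\lambda+\bar k_j}P_j,
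\]
where $P_j$ is the orthogonal projector onto $D_{j-1}(k_j)\cdots D_1(k_j)\Phi_j$. Then $q_\nu=\sum_j2a_j(P_j)_{\nu3}$, $\nu=1,2$, solves \eqref{manakov} and does not depend on the numbering. It is a smooth function of the lines spanned by the $\Phi_j$.

At any $t$, all centres except the nearest one, $j$, are at distance at least $d/2$. Let $J$ be the set of centres lying at smaller $t$ than centre $j$. Up to $O(e^{-cd})$, the line of $\Phi_i$ is that of $(\alpha_i,0)^T$ for $i\in J$, and that of $(0,0,1)^T$ for the other $i\ne j$. Dress with $j$ last. The earlier factors are then block diagonal and contribute nothing to $q$. At $\lambda=i\mu$ the upper block of their product is proportional to the polynomial $\Theta_J(\mu)$ of Lemma~\ref{null} for the set $J$. So $q$ is one soliton with $p_j\propto\Theta_J(\mu_j)\alpha_j$. By \eqref{rec}, the $\alpha_j$ can be chosen to give any incoming states. When two neighbours cross, the independence of ordering in Lemma~\ref{null} gives \eqref{exchange}.
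\end{pf}

Our device consists of two trains of well separated pulses. A train $F$ of frequency $v>0$ starts at smaller $t$ and crosses a train $S$ of frequency $0$. By Galilean invariance this covers any two distinct wavelengths. Pulses of the same train never meet. From front to back, $F$ consists of
\begin{center}
block $1$, signal $1$, block $2$, signal $2$, \dots, block $n+m$, signal $n+m$.
\end{center}
The blocks and the whole train $S$ consist of control solitons. The first $n$ signals are the inputs. The last $m$ are blank pulses, which leave the collision as the outputs.

We define the outcome by the pair law \eqref{exchange}. By Proposition~\ref{exact}, exact solutions reproduce it as accurately as desired when the spacing is large. If amplitudes within a train coincide, an arbitrarily small change makes them distinct. Positions and phases do not enter the outcome.

The matrix of a train is the product of its factors $\ell_j/(\mu-v_j)$, written with $t$ decreasing from left to right. We denote it by the same letter as the train. If $G_j$ is the matrix of block $j$, the part of $F$ in front of signal $j$ has the matrix
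\begin{equation}
F_j=G_1\frac{\ell_1}{\mu-v}\,G_2\cdots\frac{\ell_{j-1}}{\mu-v}\,G_j .
\label{Fj}
\end{equation}
Let $S_j'$ be the train $S$ after it has crossed this part. Repeated use of \eqref{exchange} gives
\begin{equation}
SF_j=F_j'S_j',\qquad p_j'\propto S_j'(v+ia_j)\,p_j .
\label{train}
\end{equation}
The second relation follows by comparing ranges in $S_j'\ell_j=\ell_j'S_j''$ at $\mu=v+ia_j$.

\section{Notion behind the fault-tolerant logic gates}

The source of the controls has four settings, $\pm A$ and $\pm B$. They may be thought of as horizontal, vertical and the two diagonal polarizations. A \emph{design} consists of an amplitude bound $a_c$ and a setting for each control. We assume only that the vectors $y$ of the controls are independent and that
\begin{equation}
|y|\le a_c,\qquad \mathbb E\,y=\kappa\,a_cX\quad\text{for the setting }X\in\{\pm A,\pm B\}.
\label{noise}
\end{equation}
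Here $0<\kappa\le1$ measures the degree of polarization. The vectors $A,B\in\mathbb R^3$ are \emph{unknown} to the designer, who knows only that $(A,B)$ lies in a compact set $\mathcal K$ of linearly independent pairs.

For example, a control may have its nominal polarization with probability $\kappa$ and a uniformly random one otherwise. The model also allows amplitude jitter and missing pulses ($y=0$). A misalignment or a common attenuation of the source only changes $A$ and $B$.

The logic axis is $A/|A|$. Fix $0<a_-\le a_+$ and a margin $0<\gamma<1$. A signal pulse \emph{carries the bit} $x\in\{0,1\}$ if its frequency is $v$, its amplitude lies in $[a_-,a_+]$, and
\[
(2x-1)\,s\cdot A/|A|\ge\gamma .
\]
A blank is any pulse that carries the bit 1.

\begin{theorem}\label{main}
Let $f:\{0,1\}^n\to\{0,1\}^m$, an accuracy $\delta>0$, and $v,a_\pm,\gamma,\mathcal K$ be given. There is a constant $C$ such that for all $0<\kappa\le1$ and $0<\epsilon\le1/2$ there is a design with
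\[
N\le C\kappa^{-2}\ln(1/\epsilon)
\]
controls, of total energy at most $C/\kappa$, with the following property. For every $(A,B)\in\mathcal K$ and all noise laws obeying \eqref{noise}, with probability at least $1-\epsilon$, simultaneously for all $x$, all inputs carrying $x$ and all blanks, the Stokes vector of each output $l$ makes an angle less than $\delta$ with $(2f_l(x)-1)A/|A|$.
\end{theorem}

The dependence on $\kappa$ and $\epsilon$ cannot be improved. Consider the von Mises--Fisher law, with density proportional to $\exp(\beta\,s\cdot X)$ on the unit sphere, where $|X|=1$. Its mean is $\kappa X$ with $\kappa=\coth\beta-1/\beta$, so it obeys \eqref{noise}.

\begin{theorem}\label{lower}
Consider any collision of signal pulses with $N$ controls of arbitrary fixed amplitudes and frequencies. Let the controls have independent von Mises--Fisher polarizations, about arbitrary directions, with $0\le\kappa\le1/4$. Let $2\delta<\arccos\gamma$ and $0<\epsilon<1/2$. Suppose that for some bit pattern, and for each choice of signals carrying it, a given output lies within $\delta$ of a given pole of the logic axis with probability at least $1-\epsilon$. Then
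\begin{equation}
4(1-\gamma)\,\kappa^2N\ge(1-2\epsilon)\ln\frac{1-\epsilon}{\epsilon}.
\label{lb}
\end{equation}
\end{theorem}

Thus reliable logic with restored levels is possible for every $\kappa>0$ and impossible for $\kappa=0$.

The idea behind Theorem~\ref{main} is as follows. We first design a reference collision in which $S$ consists of a few very strong solitons. Each of them either helps to polarize the blanks, or records one component of one input and then turns the blanks by half a revolution. These strong solitons are never launched. The outputs depend on $S$ only through its matrix on a fixed disc of the $\mu$ plane, and on that disc a long train of weak pulses can imitate them. In such a train the noise averages out.

\section{Criteria for practical optical logic and their fulfillment}

We choose $\delta$ with $\cos\delta>\gamma$. Theorem~\ref{main} then gives each criterion of Ref.~\cite{miller} a precise form.

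\begin{itemize}
\item \emph{Fanout.} Take $f(x)=(x,\dots,x)$. One input of amplitude $a_-$ sets any number of outputs of amplitude $a_+$.

\item \emph{Logic-level restoration.} The inputs may lie anywhere in two caps that are arbitrarily close to hemispheres. The outputs lie within $\delta$ of the poles.

\item \emph{Input/output isolation.} By \eqref{train}, a pulse of $F$ is unaffected by the pulses behind it. So the blanks have no influence on the inputs.

\item \emph{Logic level independent of loss.} The result holds for all input amplitudes in $[a_-,a_+]$, and each output has the amplitude of its blank. This concerns losses between gates. Distributed loss within the collision is not treated.

\item \emph{Absence of critical biasing.} No individual control needs a precise polarization, amplitude, timing or phase. The strengths of the two pairs of settings and the angle between them may be unknown within any prescribed compact range.

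\item \emph{Cascadability.} An output is again a pulse carrying a bit, at the same wavelength. One may therefore either realize a whole circuit in a single collision, or pick out the outputs and send them to further gates. In the second case a circuit of $N_g$ gates with at most two inputs and two outputs each needs $O(N_g\kappa^{-2}\ln(N_g/\epsilon))$ controls. Indeed, it suffices to give each gate the failure probability $\epsilon/N_g$.
\end{itemize}

\section{Construction of the optical logic gates}

By rotation invariance we may use axes in which
\[
\mathbf A=g\,\e_3,\qquad \mathbf B=g(\xi\e_1+\xi'\e_3),\qquad g,\xi>0 .
\]
The unknown parameters $(g,\xi,\xi')$ range over a compact set, with $g_-\le g\le g_+$. All estimates below are uniform in them, and no choice of settings will depend on them.

We shall use the following standard consequence of the Trotter and commutator formulas. Let $\mathcal G$ be a uniformly closed group of continuous unimodular matrix functions on a compact set. Then
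\[
\mathfrak g=\{X:\ e^{\tau X}\in\mathcal G\text{ for all real }\tau\}
\]
is a uniformly closed real Lie algebra, invariant under conjugation by $\mathcal G$. Note that $[\e_1,\e_2]=-2\e_3$, and cyclically.

\subsection{Control words}

A \emph{word} is a finite product
\[
W(\zeta)=\prod_\nu\exp(\tau_\nu\zeta\mathbf X_\nu),\qquad \tau_\nu>0,\quad X_\nu\in\{\pm A,\pm B\}.
\]
It is specified by the numbers $\tau_\nu$ and the names of the settings. It is entire, real and unimodular, and $W(0)=I$. The next lemma combines Runge's theorem with the method of Lie brackets and polynomial approximation used by Li and Khaneja for spin ensembles \cite{li}.

\begin{lemma}\label{words}
Let $K$ be a finite union of disjoint compact arcs or closed Jordan domains. Suppose that $K$ is symmetric under conjugation and lies in one of the open half-planes $\pm\operatorname{Re}u>0$. Let $T(u)$ be a finite product of matrices $\exp(\phi(u)\e)$, where $\e\in\{\e_1,\e_2,\e_3\}$, $\phi$ is holomorphic near $K$ and $\phi(\bar u)=\overline{\phi(u)}$. For each $\theta>0$ there is one word with $\|W(u/g)-T(u)\|<\theta$ for all $u\in K$ and $(A,B)\in\mathcal K$.
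\end{lemma}
\begin{pf}
Let $\mathcal G$ be the closure of the words, viewed as functions of $(u,\xi,\xi')$. Then $\mathfrak g$ contains $u\e_3$ and $u(\xi\e_1+\xi'\e_3)$. Repeated brackets with $u\e_3$ give $\xi u^{2r}\e_2$ and $\xi u^{2r+1}\e_1$ for all $r\ge1$.

The map $u\mapsto u^2$ is one to one on the half-plane, so the image of $K$ has connected complement. By Runge's theorem, $\phi/u^2$ and $\phi/u^3$ are uniform limits on $K$ of polynomials in $u^2$. The symmetry of $\phi$ allows real coefficients. Hence $\xi\phi\e_1$ and $\xi\phi\e_2$ lie in $\mathfrak g$ for every admissible $\phi$, including $\phi=1$.

Double brackets with $\xi\e_2$ and $\xi\e_1$, respectively, give $\xi^{2r+1}\phi\e_1$ and $\xi^{2r+1}\phi\e_2$. Odd polynomials approximate the constant 1 on a compact interval of positive $\xi$. So $\phi\e_1,\phi\e_2\in\mathfrak g$, and one more bracket gives $\phi\e_3\in\mathfrak g$.
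\end{pf}

To launch a word, we replace its $\nu$th factor by $\lfloor\tau_\nu/(\kappa a_c)\rfloor$ controls with the setting $X_\nu$. At the frequency $v_0$ their matrix is the random product $Z(\zeta)=\prod_j(I+\zeta\y_j)$, with $\zeta=1/(\mu-v_0)$.

\begin{lemma}\label{average}
For each word and all $\varrho,\theta>0$ there are $c_0,c_1>0$, independent of $\kappa$ and of the noise laws, such that for $a_c\le c_0$,
\[
\mathbb P\Big(\max_{|\zeta|\le\varrho}\|Z(\zeta)-W(\zeta)\|>\theta\Big)\le2\exp(-c_1\kappa/a_c).
\]
\end{lemma}
\begin{pf}
With $\tau=\sum\tau_\nu$, the number of factors is $N\le\tau/(\kappa a_c)$. Let $Z_j$ be the product of the first $j$ factors. Its mean $\bar Z_j$ is a product of matrices $I+\kappa a_c\zeta\mathbf X$, that is, an Euler approximation of an initial part of the word. For small $a_c$ and $|\zeta|\le2\varrho$ we therefore have $\|\bar Z_j^{\pm1}\|\le C_1$ and $\|\bar Z_N-W\|\le C_1a_c$.

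The matrices $M_j=Z_j\bar Z_j^{-1}$ form a martingale, since
\[
M_j-M_{j-1}=M_{j-1}\,\bar Z_{j-1}\,\zeta(\y_j-\mathbb E\y_j)\,\bar Z_j^{-1}.
\]
Regard it as taking values in $L^2$ of the circle $|\zeta|=2\varrho$, with the Hilbert--Schmidt norm scaled so that $\|I\|_2=1$. Stop it when $\|M_j-I\|_2$ first reaches a level $\theta'\le1$. The stopped increments have norm at most $C_2a_c$, where $C_2=8\varrho C_1^2$.

Pinelis' inequality \cite[Theorem 3.5]{pinelis} states that a martingale in a Hilbert space, starting at zero and with increments bounded by $d_j$, reaches the norm $\theta'$ with probability at most $2\exp(-\theta'^2/(2\sum d_j^2))$. Here $\sum d_j^2\le C_2^2\tau a_c/\kappa$. If the level is not reached, Cauchy's formula gives $M_N-I=O(\theta')$ for $|\zeta|\le\varrho$. It remains to take $\theta'$ and $c_0$ small.
\end{pf}

\subsection{Products of half-turns}

For a nonzero $p\in\mathbb C^2$, let $\h(p)=i(2pp^\dagger/|p|^2-I)\in SU(2)$. This matrix turns the Poincar\'e sphere by $\pi$ about the Stokes vector of $p$. Put $\chi=(1,0)^T$ and $\Delta_\eta=\diag(\eta^{-1/2},\eta^{1/2})$. A \emph{cell function} of $(y_1,\dots,y_n)$ is
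\begin{equation}
\h\big(Q\,(1,w)^T\big),\qquad w=(V^\dagger\hat y_iV)_{21},
\label{cell}
\end{equation}
where $1\le i\le n$, $V\in SU(2)$ and $Q\in SL(2,\mathbb C)$. Computing by products of noncommuting matrices goes back to Barrington \cite{barrington}, and for rotations to Ref.~\cite{amp}. We need a version with continuous inputs.

\begin{lemma}\label{cells}
For every continuous real function $\omega$ on a compact set $Y\subset(\mathbb R^3)^n$, the function $\exp(\omega\e_1)$ is a uniform limit of products of cell functions.
\end{lemma}
\begin{pf}
The closure $\mathcal G$ of these products is a group, because $\h^{-1}=\h^3$. Replacing $Q$ by $Q\Delta_\eta$ and letting $\eta\to0$ gives the constant $\h(Q\chi)$. Such constants generate $SU(2)$. Next,
\[
\h\big(\Delta_\eta(1,w)^T\big)\,\e_3^{-1}=I+2\eta\,(\operatorname{Im}w\;\e_1-\operatorname{Re}w\;\e_2)+O(\eta^2).
\]
Taking the $\nu$th power with $\eta=\tau/\nu$ and letting $\nu\to\infty$ shows that $\operatorname{Im}w\;\e_1-\operatorname{Re}w\;\e_2\in\mathfrak g$. Adding its conjugate by $\e_2$ gives $\operatorname{Re}w\;\e_2\in\mathfrak g$. By the choice of $V$, $\operatorname{Re}w$ can be any coordinate of $y_i$.

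Consider the real functions $\omega$ with $\omega\e_1\in\mathfrak g$. By conjugation with constants, $\e_1$ may be replaced here by $\e_2$ or $\e_3$. These functions form a closed algebra, since $[\omega\e_1,\omega'\e_2]=-2\omega\omega'\e_3$. The algebra contains the constants and the coordinates, so the Stone--Weierstrass theorem completes the proof.
\end{pf}

\subsection{The reference collision}

For numbers $0<b_1<\dots<b_L$ to be chosen, let
\begin{equation}
S_*(\mu)=\prod_{r=1}^L(\mu I+gb_r\e_3),\qquad \mu_r=-igb_r ,
\label{Sstar}
\end{equation}
so that $S_*(\mu_r)\chi=0$. Let $F_{j*}$ be the product \eqref{Fj} with words $G_i=W_i(1/(\mu-v))$ as blocks. Let $S_{j*}'$ be the polynomial of Lemma~\ref{null} for the points $\mu_r$ and the vectors
\begin{equation}
\alpha_r=F_{j*}(\mu_r)^{-1}\chi .
\label{alpha}
\end{equation}
In analogy with \eqref{train}, the \emph{reference output} for $j=n+l$ is the state $S_{j*}'(v+ia_j)p_j$.

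\begin{proposition}\label{reference}
The numbers $b_r$ and the words $W_1,\dots,W_{n+m}$ can be chosen so that, for all admissible signals and all $(A,B)\in\mathcal K$, each reference output lies within $3\delta/4$ of the correct pole.
\end{proposition}
\begin{pf}
\emph{Step 1: polarizing the blanks.} Put $b_0=4a_+/g_-$. For $b\in[b_0,2b_0]$ and $a\in[a_-,a_+]$,
\[
\left|\frac{v+i(a-gb)}{v+i(a+gb)}\right|\le\vartheta
\]
with a constant $\vartheta<1$. Choose $R$ with $2\vartheta^R<\delta/4$, and choose $b_1<\dots<b_R$ in this interval. Put
\[
\Pi=\diag\Big(1,\ \prod_{r\le R}\frac{v+i(a_j-gb_r)}{v+i(a_j+gb_r)}\Big).
\]
The first component of a blank $p_j$ is larger in modulus than the second. Hence $|\Pi p_j|\ge2^{-1/2}$, and the Stokes vector of $\Pi p_j$ lies within $\delta/4$ of the upper pole.

\emph{Step 2: the Boolean map.} Let $Y$ be the compact set of all $(y_1/g,\dots,y_n/g)$ formed from admissible inputs. The bits are continuous on $Y$, since they are given by the signs of the nonzero third components. So $\omega_l=\frac\pi2(1-f_l)$ is continuous on $Y$. The matrix $\exp(\omega_l\e_1)$ fixes the upper pole if $f_l=1$ and sends it to the lower pole if $f_l=0$. By Lemma~\ref{cells}, choose a product $U_l$ of cell functions whose rotation differs from this one by less than $\delta/4$.

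Number the factors of $U_1,\dots,U_m$ consecutively by $r=R+1,\dots,L$, from right to left within each product. Factor $r$ has the data $(i_r,V_r,Q_r)$ and the bounded variable $w_r=(V_r^\dagger\hat y_{i_r}V_r)_{21}/g$. For a small $\eta>0$, put $Q_{lr}=Q_r$ if factor $r$ belongs to $U_l$, and $Q_{lr}=\Delta_\eta$ otherwise. Then
\begin{equation}
\h\big(Q_{lL}(1,w_L)^T\big)\cdots\h\big(Q_{l,R+1}(1,w_{R+1})^T\big)=\e_3^{\nu}\,U_l\,\e_3^{\nu'}+O(\eta)
\label{Ul}
\end{equation}
for some integers $\nu,\nu'$. The factors $\e_3$ fix both poles and do no harm.

\emph{Step 3: the values of the blocks.} Suppose for now that the unimodular matrices $G_j(\mu_r)$ can be prescribed freely. For a signal pulse,
\begin{equation}
\ell_i(\mu_r)^{-1}\propto I+\frac{\hat y_i}{gb_r-iv}.
\label{inv}
\end{equation}

For $r\le R$ we prescribe $G_j(\mu_r)^{-1}=\Delta_\eta$ for all $j$. The last term in \eqref{inv} has norm at most $1/4$. So \eqref{inv} maps a vector $(1,w)^T$ with $|w|\le1$ to a multiple of $(1,w')^T$ with $|w'|\le3$. The next block multiplies $w'$ by $\eta$. For $\eta\le1/3$, induction gives
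\begin{equation}
\alpha_r\propto\chi+O(\eta),\qquad r\le R.
\label{a1}
\end{equation}

For $r>R$ we prescribe the products $H_j=(G_1\cdots G_j)(\mu_r)^{-1}$ as follows:
\[
H_{i_r}=V_r\Delta_{1/b_r},\qquad H_{n+l}=Q_{lr},\qquad H_j=I\ \text{ otherwise}.
\]
By \eqref{Fj},
\[
F_{j*}(\mu_r)^{-1}\propto H_j\,(H_{j-1}^{-1}\ell_{j-1}^{-1}H_{j-1})\cdots(H_1^{-1}\ell_1^{-1}H_1).
\]
Insert \eqref{inv} and keep $\eta$ fixed. Every bracket is $I+O(1/b_r)$, except the one with the index $i_r$. There the conjugation multiplies the lower left entry of $V_r^\dagger\hat y_{i_r}V_r$ by $b_r$, and the bracket is
\[
\begin{pmatrix}1&0\\w_r&1\end{pmatrix}+O(1/b_r).
\]
Thus, for $j=n+l$,
\begin{equation}
\alpha_r\propto Q_{lr}(1,w_r)^T+O(1/b_r),\qquad r>R.
\label{a2}
\end{equation}

\emph{Step 4: the output.} We compute the factors of $S_{j*}'$ from \eqref{rec}. For $r\le R$, the recursion is smooth in the $\alpha_r$, and it returns $\chi$ when all $\alpha_r=\chi$. By \eqref{a1}, the product of the first $R$ factors at $v+ia_j$ is therefore proportional to $\Pi+O(\eta)$.

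For $r>R$, each earlier factor in \eqref{rec} equals $\mu_r(I+O(b_{r-1}/b_r))$. So the $r$th factor at $v+ia_j$ is
\[
gb_r\big[\h(\alpha_r)+O(b_{r-1}/b_r)\big].
\]
Together with \eqref{Ul} and \eqref{a2}, this shows that the reference output is proportional to
\[
\e_3^{\nu}\,U_l\,\e_3^{\nu'}\,\Pi\,p_j+\text{error}.
\]
The error becomes uniformly as small as we wish if we first take $\eta$ small and then take all the ratios $b_r/b_{r-1}$, $r>R$, large. The leading term has norm at least $2^{-1/2}$ and lies within $\delta/2$ of the correct pole. We fix $\eta$ and the $b_r$ so that the error adds an angle less than $\delta/8$.

\emph{Step 5: words for the blocks.} In Lemma~\ref{words}, the point $\mu_r$ corresponds to
\[
u=\frac{g}{\mu_r-v}=-\frac1{v/g+ib_r}.
\]
As $g$ varies, these points lie on $L$ disjoint arcs in the quadrant $\operatorname{Re}u<0<\operatorname{Im}u$. Let $K$ consist of these arcs and their mirror images. Each value prescribed in Step 3 is independent of $(A,B)$, and is a product of matrices $\exp(x\e)$ with complex $x$. Take $\phi=x$ near the arc concerned, $\phi=\bar x$ near its mirror image, and $\phi=0$ near the other arcs. Lemma~\ref{words} then gives words that attain all the prescribed values as accurately as we wish. The reference output depends continuously on these values, and all other parameters lie in a compact set. So the additional angle can be made less than $\delta/8$.
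\end{pf}

\subsection{The noisy collision}

Let $\Omega$ be the open disc whose diameter is the real interval $(v/2,\ v+4a_+^2/v)$, and let $\Gamma$ be its boundary. Its closure lies in $\operatorname{Re}\mu>0$, and $\Omega$ contains $v\pm ia$ for $0\le a\le a_+$. Call a matrix function \emph{interior} if it is holomorphic and invertible on $\bar\Omega$. Call it \emph{exterior} if it is holomorphic and invertible on the complement of $\Omega$ in the Riemann sphere, and equals $I$ at infinity. The following is the usual small-norm argument for Riemann--Hilbert problems.

\begin{lemma}\label{stable}
Let $SF=F'S'$ and $S_*F_*=F_*'S_*'$ on $\Gamma$, with $S',S_*'$ interior and $F',F_*'$ exterior. Suppose that
\[
E=(F_*')^{-1}(SF-S_*F_*)(S_*')^{-1}
\]
has norm at most $\theta\le1/2$ on $\Gamma$. Then $S_*'(S')^{-1}=I+O(\theta)$ on each compact subset of $\Omega$, with a constant that depends only on that subset.
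\end{lemma}
\begin{pf}
The matrix $T=S_*'(S')^{-1}$ is interior, and $(I+E)T=(F_*')^{-1}F'$ is exterior. Let $\mathcal P$ be the orthogonal projection of $L^2(\Gamma)$ onto the nonnegative Fourier modes. Applying it gives $T-I=-\mathcal P(ET)$. Hence $\|T-I\|_2\le\theta\|T\|_2$, and so $\|T-I\|_2\le2\theta\|I\|_2$. Cauchy's formula gives the claim.
\end{pf}

\noindent\textit{Proof of Theorem~\ref{main}.}
Fix the data of Proposition~\ref{reference}. For $j>n$ put $F_{j*}'=S_*F_{j*}(S_{j*}')^{-1}$. By \eqref{alpha} and Lemma~\ref{null}, it has no poles at $\mu_r$ or $\bar\mu_r$. Its determinant is that of $F_{j*}$, and it tends to $I$ at infinity. So it is exterior.

Divide both $S_*$ and $S_{j*}'$ by $\prod_r\mu\sqrt{1+(gb_r/\mu)^2}$, which is holomorphic and nonzero on $\bar\Omega$. This changes neither $F_{j*}'$ nor the reference output. Both matrices are interior, and \eqref{Sstar} becomes
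\[
S_*=\exp\big(\phi(g/\mu)\e_3\big),\qquad \phi(u)=\sum_r\arctan(b_ru).
\]
The points $g/\mu$, with $\mu\in\bar\Omega$ and $g\in[g_-,g_+]$, fill a convex compact subset of $\operatorname{Re}u>0$. By Lemma~\ref{words}, a word $W_0(1/\mu)$ approximates $S_*$ on $\Gamma$ as accurately as we wish.

Now consider the actual collision \eqref{train}, with $a_c\le a_+$. Since amplitudes and frequencies are conserved, $S_j'$ is interior and $F_j'$ is exterior. The reference matrices and their inverses are bounded on $\Gamma$, uniformly over all admissible signals and over $\mathcal K$, by compactness. The same holds for $S_{j*}'(v+ia_j)$. By Lemma~\ref{stable} and \eqref{train}, there is therefore a $\theta>0$ with the following property. If
\begin{equation}
\|S-S_*\|\le2\theta,\qquad \|G_j-W_j(1/(\mu-v))\|\le\theta\quad(1\le j\le n+m)
\label{good}
\end{equation}
on $\Gamma$, then every output lies within $\delta/4$ of its reference output, and so at an angle less than $\delta$ from the correct pole. The condition \eqref{good} involves only the controls. It therefore covers all inputs and blanks at once.

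Fix $W_0$ within $\theta$ of $S_*$. Launch $W_0$ as the train $S$ and $W_1,\dots,W_{n+m}$ as the blocks. None of these words depends on $\kappa$ or $\epsilon$. Apply Lemma~\ref{average} to each, with $\varrho$ an upper bound for $|\mu|^{-1}$ and $|\mu-v|^{-1}$ on $\Gamma$. Then \eqref{good} fails with probability at most $2(n+m+1)\exp(-c_1\kappa/a_c)$. This is at most $\epsilon$ for
\[
a_c=\frac{c_2\kappa}{\ln(1/\epsilon)},
\]
where $c_2$ is a small constant that also ensures $a_c\le\min(c_0,a_+)$. If $\tau$ is the sum of all the numbers $\tau_\nu$ in the words, then
\[
N\le\frac{\tau}{\kappa a_c}=\frac{\tau}{c_2}\,\kappa^{-2}\ln(1/\epsilon),
\]
and the total energy of the controls is at most $2Na_c\le2\tau/\kappa$. \hfill$\square$

\subsection{The least number of controls}

The controls are the only reference frame against which a logic level can be restored. We measure the quality of this frame by a relative entropy, an idea familiar from quantum reference frames \cite{gms}.

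\medskip\noindent\textit{Proof of Theorem~\ref{lower}.}
Let $\Sigma$ be a configuration of signals that carries the given pattern and lies exactly at the poles. Let $\mathcal R$ be a rotation by $\arccos\gamma$ about an axis perpendicular to the logic axis. Then $\mathcal R\Sigma$ carries the same pattern. Write $o(\Sigma,\Xi)$ for the output when the controls have the polarizations $\Xi$. Rotation invariance gives
\[
o(\Sigma,\mathcal R^{-1}\Xi)=\mathcal R^{-1}o(\mathcal R\Sigma,\Xi).
\]
Let $\mathcal E$ be the set of $\Xi$ for which $o(\Sigma,\Xi)$ lies within $\delta$ of the given pole. Let $\mathbb P$ and $\mathbb Q$ be the laws of $\Xi$ and $\mathcal R^{-1}\Xi$. Then $\mathbb P(\mathcal E)\ge1-\epsilon$. Under $\mathbb Q$, the output lies within $\delta$ of the rotated pole with probability at least $1-\epsilon$. The two caps are disjoint, so $\mathbb Q(\mathcal E)\le\epsilon$. By the data processing inequality, the relative entropy $D(\mathbb P\|\mathbb Q)$ is at least the right side of \eqref{lb}.

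A control with the nominal direction $X$ contributes
\[
\beta\kappa\,(1-X\cdot\mathcal R^{-1}X)\le\beta\kappa(1-\gamma)
\]
to this entropy. The function $\kappa(\beta)$ is increasing and concave, with $\kappa(0)=0$ and $\kappa(1)>1/4$. So $\kappa\le1/4$ implies $\beta\le4\kappa$. Adding the $N$ contributions proves \eqref{lb}. \hfill$\square$

\section{Conclusion}

We have shown that a single collision of two Manakov soliton trains realizes any Boolean map, in particular the NAND, NOR, AND, OR, XOR and XNOR gates, with fanout and restored logic levels. Only two wavelengths and four settings of the source are needed. The controls are independent of the data, and they may be noisy and uncalibrated. Any nonzero degree of polarization suffices, at a cost of order $\kappa^{-2}\ln(1/\epsilon)$ controls, which is optimal for small $\kappa$ and $\epsilon$.

This is a result of principle. The constant $C$ comes from approximation theorems and has not been estimated. We expect it to be very large for the present construction. The weak controls are also wide, so that a long fibre is required. We have assumed the lossless Manakov system, exact carrier frequencies, independent errors, and opposite mean Stokes vectors for opposite settings. It would be of interest to find short control words for the NAND gate, and to decide what can be computed when errors of fixed size in all the controls are chosen by an adversary.

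\end{document}
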